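\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cl}{cl}

\title[Invariance of log plurigenera]{A short proof of the invariance of log plurigenera for families with K\"ahler fibres}
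\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hu and Liu proved that log plurigenera are constant in a log smooth family of
klt pairs with compact K\"ahler fibres, whether or not the total space is K\"ahler.
We give a simpler proof. Like them, we lift the minimal model program of one
fibre to the family. We then extend sections directly on the last model.
On a covering of an open subset of its central fibre, each obstruction has zero
de Rham class by the Poincar\'e lemma, and by Deligne's degeneration theorem this
class determines the obstruction. This argument replaces the comparison of
obstructions across flips, the multiplier ideals, and the $L^2$ extension
theorem of Cao--P\u{a}un.
\end{abstract}
\maketitle

\section{Introduction}
A conjecture of Siu \cite[Conjecture~0.4]{Siu} predicts that plurigenera do not
vary in a smooth family of compact K\"ahler manifolds. Hu--Liu \cite{HL} have
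settled it, together with its logarithmic version. This note gives a simpler
proof of their theorem. We consider a proper holomorphic submersion
$p\colon\X\to S$ onto a connected complex manifold, whose fibres $X_t$ are
connected of dimension $n$. We also fix a real divisor $\B$ on $\X$ with
\emph{relative simple normal crossings}: each component is smooth over $S$, and
the support is locally cut out by a product of fibre coordinates. Its
restriction to $X_t$ is denoted by $B_t$.

\begin{theorem}[{Hu--Liu \cite[Theorem~1.1]{HL}}]\label{main}
Assume that all the fibres are K\"ahler and that the coefficients of $\B$ lie
in $[0,1)$. Let $m\ge1$ be an integer. Then the function
$$
 t\longmapsto h^0(X_t,mK_{X_t}+\lfloor mB_t\rfloor)
$$
is constant on $S$. The sheaf $p_*\cO_\X(mK_{\X/S}+\lfloor m\B\rfloor)$ is
locally free, and its formation is compatible with every holomorphic base
change. If $O\subset S$ is a Stein open set and $t\in O$, then each section of
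$mK_{X_t}+\lfloor mB_t\rfloor$ is the restriction of a section on $p^{-1}(O)$.
\end{theorem}

Siu's conjecture is the case $\B=0$. We deduce Theorem~\ref{main} from an
extension theorem for singular families over a disc $\Delta$ with coordinate
$t$. A \emph{klt family} $(\V,\B)$ consists of a normal variety $\V$, proper over
$\Delta$, on which $V=\Div(t)$ is a prime divisor, and a $\Q$-divisor $\B$ with
coefficients in $[0,1)$, not containing $V$, such that $(\V,V+\B)$ is plt.
Its \emph{central pair} is $(V,B)$, where $B=\B|_V$. We put
$\D=K_{\V/\Delta}+\B$ and $D=K_V+B$.

\begin{theorem}\label{semiample}
Let $(\Y,\B)$ be a klt family with central pair $(Y,B)$. Assume that $Y$ is
K\"ahler and $D$ is semiample. If $m\ge2$ and $m\B$ is integral, then every section of
$mD$ extends to a section of $m\D$ over a smaller disc.
\end{theorem}

For projective families, invariance of plurigenera is due to Siu
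\cite{Siu98,Siu}; Nakayama \cite{Nak86} had earlier derived it from the minimal
model conjectures. Families with K\"ahler total space were treated by
Li--P\u{a}un--Wang--Zhou \cite{LPWZ} using singular K\"ahler--Einstein metrics,
and Liu--Wan \cite{LW} added a boundary.

We know of two proofs which assume only that the fibres are K\"ahler. Both run the
minimal model program (MMP) on the central fibre and lift it to the family,
following Koll\'ar \cite[Theorem~2]{Kol} and Hacon--Xie \cite[Theorem~7.7]{HX}.
Hu--Liu then track jets and their obstructions through every step. This places
the obstructions on the original fibre in the cohomology of a multiplier ideal, where the
analytic theorem of Cao--P\u{a}un \cite[Theorem~1.2]{CP} applies. Li--Rao
\cite{LR} treat the case $\B=0$. They finish with the theorem of Levine
\cite{Lev83,Lev85} and Koll\'ar--Mori \cite[12.5.5]{KM92} on terminal fibres with
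semiample canonical class. There one first extends a general pluricanonical
form, then builds a cyclic cover of the whole family, and finally applies base
change to the cohomology of the structure sheaf of that singular cover.

\smallskip
\noindent\textbf{What is simplified.}\enspace
The input from the MMP is the same as in \cite{HL}. In particular we use
termination and abundance for a single compact K\"ahler pair
(Theorem~\ref{mmp}), which rest on preprints from 2026. The lifting argument of
Section~\ref{models} is also known; we prove it in the form we need. Our
contribution is the proof of Theorem~\ref{semiample}, which takes the place of
\cite[\S\S3--4]{HL} and of \cite{CP}. It consists of two short lemmas and the
Leibniz rule. Obstructions occur on one model only, and there is no
integrability condition to check. In contrast with the route of \cite{LR}, no
branched cover is deformed, so a boundary and klt singularities require no
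further work.

\smallskip
\noindent\textbf{Sketch of proof.}\enspace
A log pluricanonical section is a meromorphic $m$-canonical form $s$, so it makes
sense on every bimeromorphic model. In Section~\ref{models} we show that it is
enough to extend $s$ in a klt family whose central adjoint $D$ is semiample.
There we pick a general section $\tau$ of a free multiple $qD$ and remove from
$Y$ the singular points and the zeros and poles of $\tau$. On an unramified
covering $\tU$ of what remains, $\tau$ is the $q$-th power of an $n$-form $\sigma$,
and $s/\sigma^{m-1}$ is an $n$-form too. De Rham classes always lift to
infinitesimal thickenings, so the obstruction to lifting an $n$-form vanishes in
$H^{n+1}(\tU,\C)$ (Lemma~\ref{exact}). But for $k=q$ and $k=m$ the obstruction
group $H^1(Y,kD)$ injects into $H^{n+1}(\tU,\C)$ (Lemma~\ref{injective}). Hence
$\tau$ and $s$ lift to all orders.

The idea of taking a root of a general form and applying Hodge theory is
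Levine's. Lemma~\ref{exact} uses the argument of Deligne \cite[\S5]{Del68};
Cao--P\u{a}un \cite[\S3.1]{CP} obtain a similar exactness statement with Lie
derivatives. Lemma~\ref{injective} is an injectivity theorem in the style of
Esnault--Viehweg \cite[\S5]{EV}.

\section{Lifting the central MMP}\label{models}
We use the terminology of \cite{KM98} in its analytic form \cite[\S3]{Fuj}, and
write $a(P,V,B)$ for the discrepancy of a divisor $P$. The textbook facts that we
quote from \cite{KM98} hold for analytic spaces with the same proofs, relative
Kawamata--Viehweg vanishing being available by \cite[Theorem~5.2]{Fuj}. We assume
$n\ge1$ and allow $\Delta$ to shrink. If $kB$ is integral, $\cO_V(kD)$ is the
reflexive sheaf of meromorphic $k$-canonical forms $u$ with $\Div(u)+kB\ge0$. The
sheaf $\cO_\V(k\D)$ is defined in the same way by relative forms.

\begin{lemma}\label{restriction}
In a klt family, $V$ is normal, $\V\to\Delta$ is a submersion along
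$V_{\rm reg}$, the pair $(V,B)$ is klt, and $\D|_V=D$. If $k\B$ is integral, then
$$
 \cO_\V(k\D)/t\,\cO_\V(k\D)=\cO_V(kD).
$$
\end{lemma}
\begin{proof}
Normality is \cite[Proposition~5.51]{KM98}. Since $t$ generates the ideal of $V$,
the family is smooth along $V_{\rm reg}$. Hence $B$ is defined by restriction to
$V_{\rm reg}$ and $\D|_V=D$. The pair is klt by adjunction
\cite[Theorem~5.50]{KM98}.

The pair $(\V,\B)$ is klt and $k\D$ is $\Q$-Cartier, so $\cO_\V(k\D)$ is
Cohen--Macaulay \cite[Corollary~5.25]{KM98}: locally it is a summand of the
structure sheaf of an index-one cover, which has rational singularities. Its
quotient by $t$ is therefore Cohen--Macaulay. This quotient agrees with
$\cO_V(kD)$ on $V_{\rm reg}$, hence everywhere.
\end{proof}

Fix $m\ge2$, and let $s\ne0$ be a meromorphic $m$-canonical form. We call a klt pair $(V,B)$
\emph{adapted to $s$} if the polar divisor of $s$ on $V$ is exactly $mB$, and
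$a(P,V,B)>0$ for every divisor $P$ exceptional over $V$. The following reduction
is standard; compare \cite[Lemma~2.1]{HL}.

\begin{lemma}\label{reduction}
In Theorem~\ref{main}, let $S=\Delta$ and let $m\B$ be integral. In order to extend a
nonzero section $s$ of $mD$ from the central pair $(X,B)$, we may assume that
$(X,B)$ is adapted to $s$.
\end{lemma}
\begin{proof}
The components of $\B$ are smooth and proper over $\Delta$, so they correspond
bijectively to those of $B$. Lower their coefficients until $mB$ is the polar
divisor of $s$.

Suppose that some components meet. Choose two which meet and whose pole orders
$a,b$ have the largest sum, and blow up a connected component of their
intersection in $\X$. The new family is smooth with K\"ahler fibres, and the total
transform of $\B$ has relative simple normal crossings. Along the exceptional
divisor, $s$ has pole order at most $a+b-m<\min(a,b)$. Define the new boundary
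again by the poles of $s$. An extension of $s$ on the blowup descends to $\X$ by
Hartogs' theorem.

Any new intersection of two boundary components lies on the exceptional divisor, and its
pole orders have sum less than $a+b$. So either the largest sum drops, or the number
of connected intersections attaining it drops. After finitely many blowups the
components of $B$ are disjoint. They are smooth with coefficients less than one,
so all exceptional discrepancies are positive \cite[Corollary~2.31]{KM98}.
\end{proof}

Let $(V,B)$ be klt and let $h\colon V\to Z$ be a projective bimeromorphic morphism
to a normal variety. Recall that a pair $(V^+,B^+)$, bimeromorphic to $V$ and proper over $Z$, is the
\emph{log canonical model} over $Z$ if $V\dashrightarrow V^+$ extracts no divisor,
$B^+$ is the transform of $B$, the adjoint $D^+$ is ample over $Z$, and on a common
resolution with projections $\alpha,\beta$ we have
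\begin{equation}\label{model}
 \alpha^*D=\beta^*D^++E,\qquad E\ge0,\qquad \beta_*E=0 .
\end{equation}
This model is the relative $\operatorname{Proj}$ of the section algebra of $D$.
So it is unique, and it agrees with $V$ wherever $h$ is an isomorphism. If $-D$ is
$h$-ample, we call $(V,B)\dashrightarrow(V^+,B^+)$ a \emph{step}. Flips and
divisorial contractions are steps. We quote three results.

\begin{theorem}[{Hacon--Wang \cite[Theorem~1.1 and Corollary~1.2]{HW}}]\label{mmp}
Let $X$ be a compact K\"ahler manifold and $(X,B)$ a klt pair with $B$ effective and rational.
If $K_X+B$ is pseudoeffective, then finitely many steps lead from $(X,B)$ to a
compact K\"ahler pair with semiample adjoint.
\end{theorem}

Here the steps are constructed in \cite{HX}, and semiampleness comes from the
abundance theorem \cite{OAIa} together with \cite{OAIb}.

\begin{theorem}[{Koll\'ar--Mori \cite[Proposition~11.4]{KM92}}]\label{contraction}
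Let $h\colon V\to Z$ be a morphism of compact complex spaces with
$h_*\cO_V=\cO_Z$ and $R^1h_*\cO_V=0$. Given a proper flat deformation $\V\to\Delta$
of $V$, there are, over a smaller disc, a proper flat deformation $\Z$ of $Z$ and
a morphism $\V\to\Z$ restricting to $h$.
\end{theorem}

\begin{theorem}[{Fujino \cite[Theorem~1.8]{Fuj}}]\label{lcmodel}
Let $(\V,\B)$ be a klt pair with $\B$ effective and rational, and let $\V\to\Z$ be a
projective bimeromorphic morphism to a normal analytic variety. Then $(\V,\B)$ has
a log canonical model over $\Z$.
\end{theorem}

Fujino states this locally on $\Z$; the local models glue by uniqueness. The next
proposition is the logarithmic form of Koll\'ar's lifting theorem. Our proof is a
variant of that of \cite[Proposition~2.2]{HL}.

\begin{proposition}\label{lifting}
Let $(\V,\B)$ be a klt family with $m\B$ integral, whose central pair is adapted
to $s$. Let $(V,B)\dashrightarrow(V^+,B^+)$ be a step. Then $(V^+,B^+)$ is adapted
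to $s$, and it is the central pair of a klt family $(\V^+,\B^+)$ with $m\B^+$
integral. If $s$ extends to a section of $m\D^+$, then it extends to a section of
$m\D$.
\end{proposition}
\begin{proof}
Let $h\colon V\to Z$ be the contraction of the step. Its exceptional locus is
covered by $D$-negative curves, so it lies in the effective divisor
$\Div(s)+mB\sim mD$. This divisor shares no component with $B$. Thus $h$ is an
isomorphism at the general point of each component of $B$.

Every prime divisor on $V^+$ is a divisor on $V$, so the polar divisor of $s$ on $V^+$ is $mB^+$.
A step does not decrease discrepancies, and it strictly increases those of the
divisors it contracts \cite[Lemma~3.38]{KM98}. The contracted divisors are not in
$B$, so their discrepancies were zero. Hence $(V^+,B^+)$ is adapted to $s$.

We next construct the family. Relative vanishing gives $R^1h_*\cO_V=0$, so
Theorem~\ref{contraction} extends $h$ to $g\colon\V\to\Z$. After shrinking, $\Z$ is
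normal because its Cartier divisor $Z$ is normal. By flatness, $g$ is an
isomorphism near each point where $h$ is one; in particular $g$ is bimeromorphic.
Ampleness is an open condition \cite[Proposition~1.4]{Nak87}, so we may assume that $-\D$ is
$g$-ample. Let $(\V^+,\B^+)$ be the log canonical model over $\Z$ given by
Theorem~\ref{lcmodel}. Then $m\B^+$ is integral, and on a common log resolution
\begin{equation}\label{total}
 \alpha^*\D=\beta^*\D^++\mathcal E,\qquad \mathcal E\ge0,\qquad \beta_*\mathcal E=0 .
\end{equation}
No divisor is extracted, so the divisor $T=\Div(t)$ on $\V^+$ is the transform of
$V$ and is prime. Since $\alpha^*V=\beta^*T$, equation \eqref{total} shows that
$(\V^+,T+\B^+)$ is plt. So $(\V^+,\B^+)$ is a klt family. Let $(T,\Gamma)$ be its
central pair.

To identify this pair, restrict \eqref{total} to the strict transform $V'$ of $V$,
which is not a component of $\mathcal E$. The pullbacks of $K_V+B$ and $K_T+\Gamma$ to $V'$ differ by
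$\mathcal E|_{V'}\ge0$. Hence each prime divisor $P$ on $T$ satisfies
$$
 a(P,V,B)\le a(P,T,\Gamma)=-\mult_P\Gamma\le0 .
$$
As $(V,B)$ is adapted, $P$ is a divisor on $V$. The first inequality is then an
equality. Indeed, if $P\not\subset\Supp B$ its left side is zero, and otherwise the
two families are isomorphic near the general point of $P$. It follows that
$V\dashrightarrow T$ extracts no divisor, that $\Gamma$ is the transform of $B$, and
that \eqref{model} holds with $E=\mathcal E|_{V'}$. Moreover $K_T+\Gamma=\D^+|_T$
is ample over $Z$. By uniqueness of the log canonical model,
$(T,\Gamma)=(V^+,B^+)$.

Finally, since $\mathcal E\ge0$, a section of $m\D^+$ is also a section of $m\D$.
If it restricts to $s$ on $V^+$, then it does so on a dense open subset of $V$,
and hence on $V$.
\end{proof}

\section{Jet obstructions and de Rham cohomology}\label{obstructions}
Let $(\Y,\B)$ and $m$ be as in Theorem~\ref{semiample}. Choose a multiple $q$ of $m$
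such that $qD$ is a globally generated line bundle. Let $\tau$ be a general
section and $H=\Div(\tau)+qB$ its zero divisor, which may be empty. By Bertini's
theorem on a log resolution, $(Y,B+cH)$ is klt for $0\le c<1$.

On $U=Y_{\rm reg}\setminus\Supp(B+H)$, the $q$-canonical form $\tau$ has neither
zeros nor poles. Its $q$-th roots form an unramified $\mu_q$-covering
$\pi\colon\tU\to U$, possibly disconnected. It carries a nowhere vanishing
$n$-form $\sigma$ with $\sigma^q=\pi^*\tau$. The inclusion of the last term in the
holomorphic de Rham complex induces a map
$$
 \cl\colon H^1(\tU,\Omega^n_{\tU})\longrightarrow
 \mathbb H^{n+1}(\tU,\Omega^\bullet_{\tU})=H^{n+1}(\tU,\C).
$$

The family is smooth along $U$. For $N\ge1$, let $\Omega_N^\bullet$ be the inverse
image on $\tU$ of the complex of sheaves
$\Omega^\bullet_{\Y/\Delta}/t^N\Omega^\bullet_{\Y/\Delta}$ on $U$. We have exact sequences of
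complexes
\begin{equation}\label{derham}
 0\longrightarrow\Omega^\bullet_{\tU}\xrightarrow{\,t^N\,}\Omega^\bullet_{N+1}
 \longrightarrow\Omega^\bullet_N\longrightarrow0 .
\end{equation}
The terms of degree $n$ give a connecting map
$\delta\colon H^0(\tU,\Omega^n_N)\to H^1(\tU,\Omega^n_{\tU})$, which is the
obstruction to lifting an $n$-form by one order.

\begin{lemma}\label{exact}
We have $\cl\circ\,\delta=0$.
\end{lemma}
\begin{proof}
Locally the family is a product, and
$\Omega_N^\bullet=\Omega^\bullet_{\tU}\otimes_\C\C[t]/(t^N)$. By the Poincar\'e
lemma, \eqref{derham} is a resolution of the sequence of constant sheaves
$$
 0\longrightarrow\C\xrightarrow{\,t^N\,}\C[t]/(t^{N+1})\longrightarrow\C[t]/(t^N)
 \longrightarrow0 .
$$
This sequence splits over $\C$, so the connecting map
$\mathbb H^n(\tU,\Omega_N^\bullet)\to\mathbb H^{n+1}(\tU,\Omega^\bullet_{\tU})$ is
zero. The terms of degree $n$ are subcomplexes in \eqref{derham}. By naturality,
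$\cl\circ\,\delta$ factors through this zero map.
\end{proof}

For $k$ with $kB$ integral, the map $u\mapsto\pi^*u/\sigma^{k-1}$ turns local sections of
$\cO_Y(kD)$ into $n$-forms on $\tU$. We use the same notation for the induced map
in cohomology.

\begin{lemma}\label{injective}
Let $2\le k\le q$ with $kB$ integral. Then the map
$$
 \Phi_k\colon H^1(Y,\cO_Y(kD))\longrightarrow H^{n+1}(\tU,\C),\qquad
 \xi\longmapsto\cl\bigl(\pi^*\xi/\sigma^{k-1}\bigr),
$$
is injective.
\end{lemma}
\begin{proof}
Extend $\pi$ to a finite normal cover of $Y$ by the Grauert--Remmert theorem, and
take a $\mu_q$-equivariant projective resolution \cite{BM}. We obtain
$f\colon W\to Y$, where $W$ is a compact manifold containing $\tU$, and
$G=W\setminus\tU$ is a simple normal crossings divisor. As $f$ is projective, $W$
is K\"ahler. We claim that $u\mapsto f^*u/\sigma^{k-1}$ identifies $\cO_Y(kD)$ with
the eigensheaf of $f_*\Omega^n_W(\log G)$ on which $\mu_q$ acts as it does on
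$\sigma^{1-k}$.

Put $\Theta=B+\frac{k-1}{q}H$ and write $K_W+\Theta_W=f^*(K_Y+\Theta)$. Since
$(Y,\Theta)$ is klt, the coefficients of $\Theta_W$ are less than one
\cite[Proposition~5.20]{KM98}. Let $u\ne0$ be a local meromorphic $k$-canonical
form, and set $A=\Div(u)+kB$ and $\eta=f^*u/\sigma^{k-1}$. Then $\eta^q$ is the
pullback of the $q$-canonical form $u^q/\tau^{k-1}$, whose divisor is
$q(A-\Theta)$. Therefore
\begin{equation}\label{divisor}
 \Div(\eta)=f^*A-\Theta_W .
\end{equation}
If $u$ is a section of $\cO_Y(kD)$, then $A\ge0$. All orders of $\eta$ then exceed $-1$,
so $\eta$ is holomorphic.

Conversely, let $\eta$ be a local section of the eigensheaf. Then
$\eta\sigma^{k-1}$ is invariant, so it descends to a meromorphic form $u$ which is
holomorphic on $U$. Let $P$ be a component of $B+H$. Its coefficient $\theta$ in
$\Theta$ is positive because $k\ge2$. Choose a component $P'$ of $G$ dominating
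$P$, with ramification index $e$. Its coefficient in $\Theta_W$ is
$e\theta-(e-1)$, so \eqref{divisor} gives
$$
 0\le\ord_{P'}(\eta)+1=e\,(\mult_PA+1-\theta).
$$
The integer $\mult_PA$ is thus greater than $-1$. So $A\ge0$, which proves the
claim.

Now $\Phi_k$ is the composite
$$
 H^1(Y,\cO_Y(kD))\to H^1(Y,f_*\Omega^n_W(\log G))\to H^1(W,\Omega^n_W(\log G))
 \to H^{n+1}(\tU,\C).
$$
The first arrow is the inclusion of a direct summand. The second is the Leray edge
map in degree one, which is always injective. For the third we use Deligne's
theorem: if $G$ is a simple normal crossings divisor on a compact K\"ahler
manifold $W$, the spectral sequence
$$
 E_1^{i,j}=H^j(W,\Omega^i_W(\log G))\ \Longrightarrow\ H^{i+j}(W\setminus G,\C)
$$
degenerates at $E_1$ (\cite[3.2.13]{Del71}; see \cite[Theorem~3.2]{LRW} for the
K\"ahler case). Hence $E_1^{n,1}$ is the last piece $F^nH^{n+1}(\tU,\C)$ of the
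Hodge filtration, and the third arrow is its inclusion.
\end{proof}

\section{Extending the sections}\label{extension}

\begin{proof}[Proof of Theorem~\ref{semiample}]
For $k\in\{m,q\}$ put $\F_k=\cO_\Y(k\D)$. Lemma~\ref{restriction} gives exact
sequences
$$
 0\longrightarrow\cO_Y(kD)\xrightarrow{\,t^N\,}\F_k/t^{N+1}\F_k
 \longrightarrow\F_k/t^N\F_k\longrightarrow0 .
$$
On $\tU$ the sheaf $\F_k/t^N\F_k$ pulls back to $(\Omega_N^n)^{\otimes k}$. We
write $\delta$ for the connecting maps of these sequences, and for their analogues
for all tensor powers of $\Omega^n_N$. They commute with $\pi^*$. A product of
local lifts is a local lift of the product, so on $\tU$ we have the Leibniz rule
$\delta(uv)=u_1\delta(v)+v_1\delta(u)$, where $u_1,v_1$ are the reductions modulo
$t$.

Let $s$ be a section of $mD$. Suppose that $\tau$ and $s$ have lifts $\tau_N$ and
$s_N$ modulo $t^N$, as they do for $N=1$. Since $\sigma$ vanishes nowhere,
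$\pi^*\tau_N$ has a unique $q$-th root $\sigma_N\in H^0(\tU,\Omega_N^n)$ reducing
to $\sigma$. The Leibniz rule gives
$\pi^*\delta(\tau_N)=q\sigma^{q-1}\delta(\sigma_N)$. So by Lemma~\ref{exact},
$$
 \Phi_q(\delta(\tau_N))=q\cl(\delta(\sigma_N))=0 .
$$
Lemma~\ref{injective} shows that $\delta(\tau_N)=0$, and therefore also
$\delta(\sigma_N)=0$. Next consider the $n$-form $\eta_N=\pi^*s_N/\sigma_N^{m-1}$.
The Leibniz rule now gives $\pi^*\delta(s_N)=\sigma^{m-1}\delta(\eta_N)$, so
$$
 \Phi_m(\delta(s_N))=\cl(\delta(\eta_N))=0 .
$$
Hence $\delta(s_N)=0$. Both sections lift modulo $t^{N+1}$, and by induction they
lift to every order.

It remains to pass from jets to a holomorphic section. The obstruction to extending $s$ near $Y$ is its
connecting class in $M=\varinjlim H^1(\Y_{\Delta'},\F_m)$, where $\Delta'$ runs over the discs about $0$. This
class is $t^{N-1}$ times the connecting class of $s_N$ for the sequence
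$0\to\F_m\xrightarrow{t^N}\F_m\to\F_m/t^N\F_m\to0$. So it lies in
$\bigcap_Nt^NM$. By Grauert's coherence theorem $M$ is a finite
$\C\{t\}$-module, and this intersection is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the dimension is constant. If $m=1$, the boundary rounds down to
zero, and $h^{n,0}(X_t)$ is constant because the Hodge numbers are upper
semicontinuous and add up to the Betti numbers. So let $m\ge2$, and replace $\B$ by
$\lfloor m\B\rfloor/m$.

Restrict the family to a disc in $S$, where it is a klt family, and let $s$ be a nonzero section of $mD$ on
the central fibre. By Lemma~\ref{reduction}, we may assume that the central pair is
adapted to $s$. Its adjoint is pseudoeffective since $s\ne0$, so Theorem~\ref{mmp}
provides finitely many steps ending in a K\"ahler pair with semiample adjoint.
We lift them one after another by Proposition~\ref{lifting}. By
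Theorem~\ref{semiample}, $s$ extends in the last family. By the final assertion of
Proposition~\ref{lifting}, it extends in the first.

The extensions of a basis remain linearly independent on nearby fibres. Together
with upper semicontinuity, this shows that $h^0(X_t,mK_{X_t}+mB_t)$ is locally
constant on every disc in $S$. It is therefore constant on coordinate balls, and
hence on $S$.

For every $m\ge1$, Grauert's base change theorem now shows that
$\mathcal G=p_*\cO_\X(mK_{\X/S}+\lfloor m\B\rfloor)$ is locally free and compatible
with base change. In particular, its fibre at $t$ is the space of sections on $X_t$.
If $O$ is a Stein open set containing $t$, then $H^0(O,\mathcal G)$ maps onto this
fibre by Cartan's theorem~A.
\end{proof}

\begin{thebibliography}{LPWZ26}
\bibitem[BM97]{BM} E. Bierstone and P. D. Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum strata of a
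local invariant}, Invent. Math. \textbf{128} (1997), 207--302.
\bibitem[CP23]{CP} J. Cao and M. P\u{a}un, \emph{Infinitesimal extension of
pluricanonical forms}, arXiv:2012.05063.
\bibitem[Del68]{Del68} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968),
107--126.
\bibitem[Del71]{Del71} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.
\bibitem[EV92]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing
theorems}, DMV Seminar \textbf{20}, Birkh\"auser, 1992.
\bibitem[Fuj22]{Fuj} O. Fujino, \emph{Minimal model program for projective
morphisms between complex analytic spaces}, arXiv:2201.11315v1.
\bibitem[HW26]{HW} C. D. Hacon and P. Wang, \emph{Termination of the K\"ahler MMP
with scaling}, arXiv:2611.29683.
\bibitem[HX26]{HX} C. D. Hacon and L. Xie, \emph{On the K\"ahler MMP and the
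transcendental base-point-free theorem}, arXiv:2607.24986.
\bibitem[HL26]{HL} Z. Hu and K. Liu, \emph{Invariance of log plurigenera in
families of compact K\"ahler manifolds}, arXiv:2611.34933.
\bibitem[Kol21]{Kol} J. Koll\'ar, \emph{Deformations of varieties of general type},
Milan J. Math. \textbf{89} (2021), 345--354.
\bibitem[KM92]{KM92} J. Koll\'ar and S. Mori, \emph{Classification of
three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992), 533--703.
\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Mathematics \textbf{134}, Cambridge
University Press, 1998.
\bibitem[Lev83]{Lev83} M. Levine, \emph{Pluri-canonical divisors on K\"ahler
manifolds}, Invent. Math. \textbf{74} (1983), 293--303.
\bibitem[Lev85]{Lev85} M. Levine, \emph{Pluri-canonical divisors on K\"ahler
manifolds. II}, Duke Math. J. \textbf{52} (1985), 61--65.
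\bibitem[LPWZ26]{LPWZ} Y. Li, M. P\u{a}un, Z. Wang and X. Zhou, \emph{Psh variation
of singular K\"ahler--Einstein metrics and invariance of plurigenera for smooth
K\"ahler families}, arXiv:2610.07826.
\bibitem[LR26]{LR} Y. Li and S. Rao, \emph{Invariance of plurigenera under the good
Zariski decomposition assumption}, arXiv:2611.36175.
\bibitem[LRW19]{LRW} K. Liu, S. Rao and X. Wan, \emph{Geometry of logarithmic forms
and deformations of complex structures}, J. Algebraic Geom. \textbf{28} (2019),
773--815; arXiv:1708.00097.
\bibitem[LW26]{LW} K. Liu and X. Wan, \emph{Invariance of logarithmic plurigenera
and adjoint volumes in K\"ahler families}, arXiv:2610.26519.
\bibitem[Nak86]{Nak86} N. Nakayama, \emph{Invariance of the plurigenera of
algebraic varieties under minimal model conjectures}, Topology \textbf{25} (1986),
237--251.
\bibitem[Nak87]{Nak87} N. Nakayama, \emph{The lower semi-continuity of the
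plurigenera of complex varieties}, in \emph{Algebraic Geometry, Sendai, 1985},
Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.
\bibitem[OAI26a]{OAIa} OpenAI, \emph{Log abundance for compact K\"ahler spaces under
logarithmic Iitaka subadditivity}, preprint (2026), github.com/openai/math.
\bibitem[OAI26b]{OAIb} OpenAI, \emph{Orbifold and logarithmic Iitaka subadditivity},
preprint (2026), github.com/openai/math.
\bibitem[Siu98]{Siu98} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math.
\textbf{134} (1998), 661--673.
\bibitem[Siu02]{Siu} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections
with plurisubharmonic weight and invariance of semipositively twisted plurigenera
for manifolds not necessarily of general type}, in \emph{Complex Geometry},
Springer, 2002, 223--277.
\end{thebibliography}
\end{document}
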